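# On the mean distance and the diameter of small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading behaviour of the mean chemical distance, the eccentricity and the diameter of the Watts–Strogatz network, with links rewired rather than added. The results are rigorous. They hold for every fixed mean connectivity $2k\ge4$ and every disorder $p=p(N)$ with $Np\to\infty$, including $p=1$. The mean distance is $\ln(Np)/\alpha$, where $\alpha$ solves a $2\times2$ eigenvalue problem on the diluted chain. The diameter exceeds it by twice the depth of the deepest region without shortcuts, which we obtain in closed form. This reveals a second crossover, at $p=N^{-1/(k^2+k-1)}$. For $p=N^{-a}$, the ratio of diameter to mean distance tends to 3 at weaker disorder, and its limit rises towards 5 at stronger disorder.

## I. Introduction

The networks of Watts and Strogatz [1] are obtained from a ring of $N$ vertices, each joined to its $2k$ nearest neighbours, by rewiring a fraction $p$ of the links at random. Their best known property is that a little disorder makes distances short. Barrat and Weigt [2], building on [3,4], argued that the mean chemical distance crosses over from linear growth to $N^*(p)\ln N$ at a size of order $1/p$. They proved that a bounded number of rewired links cannot change the linear growth, measured $N^*(p)$ numerically, and gave the law $\ln N/\ln(2k-1)$ for $p=1$.

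Most later analytical work concerns a simpler model, in which shortcuts are *added* to an intact ring. Newman, Moore and Watts [5] gave a mean-field treatment. Barbour and Reinert [6] proved limit laws for the distance between two random vertices, and Komjáthy and Vadon [7] did so with exponential link weights. Rewiring is harder, because it dilutes the ring and because each missing link sits at the source of a shortcut. For the rewired network, Alimohammadi, Işık and Saberi [8] identified the local limit at fixed $p$. That limit alone does not control distances of order $\ln N$.

Sharp asymptotics of the diameter are known for a cycle with a random matching [9], and for several random graphs without an underlying geometry [10–12]. In the latter works, the diameter is the typical distance plus twice the time needed to leave the worst neighbourhood. We borrow this decomposition from them. To our knowledge, neither term has been determined for the rewired network at general $p$.

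Our aim is to determine both terms throughout the small-world regime $Np\to\infty$. We obtain $N^*(p)$ exactly and correct the law given in [2] for $p=1$. We also show that the diameter is not governed by the single length $1/p$.

Section II defines the model. Section III states the result and proves the lower bounds. Section IV proves the upper bounds by constructing short paths. Three technical arguments are given in the appendices.

## II. Definition of the model

The vertices, or sites, form the ring $\mathbb Z_N$. Site $i$ is the *source* of $k$ links $f=(i,j)$, $1\le j\le k$, and we write $s(f)=i$. Independently of the others, each link is *kept* with probability $q=1-p$, and then joins $i$ to $i+j$. Otherwise it is *rewired* to a uniformly chosen *target* $t(f)$, and is called a *shortcut*. Paths may cross links in either direction.

This is the distribution used in [2, Sec. IV] and in [8]. The algorithm of [1] also forbids loops and double links. Appendix C shows that our results hold for it too.

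Let $d(x,y)$ be the chemical distance, and $\ell$ its average over pairs of distinct vertices in one sample. The eccentricity of $u$ is $\mathrm{ecc}(u)=\max_v d(u,v)$, and the diameter is $D=\max_u\mathrm{ecc}(u)$.

Throughout, $k\ge2$ is fixed, $p=p(N)\in(0,1]$, and
$$n=Np\to\infty,\qquad t_0=\frac{\ln n}{p}=o(N).$$
We write "whp" for "with probability tending to one". The number $\epsilon\in(0,1/6]$ is fixed but arbitrary. Positive constants $c,C$ depend only on $k$, and $c_\epsilon,C_\epsilon$ also on $\epsilon$. None depends on $p$ or $N$.

## III. Geometrical properties

### A. Growth rate

Let $H$ be the diluted chain. Its sites form $\mathbb Z$, and each link $(i,j)$ is independently present with probability $q$. Write $H-f$ for this graph with the link $f$ deleted. For $\theta>0$, with $e^{-\infty}=0$, define
$$
\begin{aligned}
\chi_0&=\sum_y \mathbb E\,e^{-\theta d_H(0,y)},\\
\chi_1&=\frac1k\sum_{j=1}^k\sum_y \mathbb E\,e^{-\theta d_{H-(0,j)}(0,y)},\\
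\chi_2&=\frac1{k^2}\sum_{j=1}^k\ \sum_{(y,i)\ne(0,j)}\mathbb E\,e^{-\theta d_{H-(0,j)-(y,i)}(0,y)} .
\end{aligned}\tag{1}
$$
The index of $\chi$ counts the ends of a lattice path at which a link is known to be missing.

These sums describe a branching process whose individuals we call *lines*. It is the local limit of [8].

- A line of type 1 is a copy of $H$. Each missing link gives a child of type 1, attached at its source. Each site also carries a Poisson($kp$) number of children of type 2.
- A line of type 2 is the same, except that the link $(0,j)$, with $j$ uniform, is missing and gives no child.

The root has time $0$. A child attached at $y$ has the time of its parent plus $d(0,y)+1$, with the distance taken in the parent's line. For a parent of type $a$, the expected sum of $e^{-\theta(d(0,y)+1)}$ over its children of type $a'$ is the entry $M_{aa'}$ of
$$
M(\theta)=kp\,e^{-\theta}\begin{pmatrix}\chi_1&\chi_0\\ \chi_2&\chi_1\end{pmatrix}.
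$$
The largest eigenvalue of this matrix is
$$\rho(\theta)=kp\,e^{-\theta}\big(\chi_1+\sqrt{\chi_0\chi_2}\big).\tag{2}$$
Diagonalization gives
$$
(M^g)_{11}\le\rho^g,\qquad (M^g)_{11}\ge\tfrac12\rho^g\ \ (g\text{ even}),\qquad (M^g)_{12}\le gM_{12}\,\rho^{g-1}.\tag{3}
$$

**Lemma 1.** *The equation $\rho(\alpha)=1$ has a unique solution $\alpha=\alpha(k,p)$, and $p/3\le\alpha\le4k^2p$. The entries of $M(\theta)$ are at most $2k^2p/\theta$, and*
$$\rho(\alpha+\epsilon p)\le e^{-c\epsilon},\qquad \rho(\alpha-\epsilon p)\ge e^{c\epsilon}.$$
*Moreover, $\alpha/p\to4k^2$ as $p\to0$, and $e^\alpha=k+\sqrt{k(k-1)}$ at $p=1$.*

The proof is in Appendix A. In (1), the contribution of distances up to $m$ is a polynomial in $p$ and $e^{-\theta}$, and the remainder decays exponentially in $m$. Thus $\alpha$ can be evaluated to any precision.

### B. Chemical distances

Put
$$
K=\frac{k(k+1)}2,\qquad \kappa=k^2\big[p-\ln(1-p)\big],\qquad
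\tau=\frac1\kappa\max\Big\{\ln(Np^K),\ \tfrac12\ln n\Big\},\tag{4}
$$
with $\tau=0$ at $p=1$. We have $\kappa\ge2k^2p\ge\alpha/2$ and $\tau\le\ln n/\kappa\le t_0/8$.

**Theorem.** *Let $k\ge2$ be fixed and $Np\to\infty$. Let $u$ be a given vertex and $v$ an independent uniform vertex. The network is connected whp, and*
$$
\begin{aligned}
d(u,v)&=\frac{\ln n}{\alpha}+o(t_0),&\qquad \ell&=\frac{\ln n}{\alpha}+o(t_0),\\
\mathrm{ecc}(u)&=\frac{\ln n}{\alpha}+\tau+o(t_0),&\qquad D&=\frac{\ln n}{\alpha}+2\tau+o(t_0).
\end{aligned}
$$
*Each error divided by $t_0$ tends to zero in probability.*

By Lemma 1, the main terms are of order $t_0$, so the errors are relatively small for every $p$.

The form of $\tau$ has a simple interpretation. An interval of $L$ sites contains no end of a shortcut with probability about $(q^ke^{-kp})^L=e^{-\kappa L/k}$. The middle of the longest such interval is about $\ln n/(2\kappa)$ steps from either exit.

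Rewiring can also close one exit. We say that there is a *cut at $a$* if all $K$ links that would pass between $a$ and $a+1$ are rewired. There are about $Np^K$ cuts, and the longest empty interval that follows one has depth about $\ln(Np^K)/\kappa$.

The theorem has three consequences.

*Fixed disorder.* The coefficient measured in [2] is $N^*(p)=1/\alpha$, and for $0<p<1$,
$$\frac{D}{\ln N}\to\frac1\alpha+\frac{2}{k^2[p-\ln(1-p)]}.$$

*Complete rewiring.* At $p=1$, both $\ell$ and $D$ are asymptotic to $\ln N/\ln\big(k+\sqrt{k(k-1)}\big)$. The branching rate is that of the random $k$-out graph, and is strictly larger than the value $2k-1$ given in [2].

*Weak disorder.* If $p\to0$, then $\ell\sim\ln(Np)/(4k^2p)$, as for added shortcuts [5,6]. For $p=N^{-a}$ with $0<a<1$,
$$
\frac D\ell\to\begin{cases}3,& a\ge 1/(k^2+k-1),\\[4pt] 1+\dfrac{4(1-Ka)}{1-a},& a<1/(k^2+k-1).\end{cases}\tag{5}
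$$
So $pD$, unlike $p\ell$, is not asymptotically a function of $Np$ alone. The second branch of (5) is due to cuts, which do not exist when shortcuts are added to an intact ring.

### C. Lower bound on the typical distance

Set $t=(1-\epsilon)\ln n/(\alpha+\epsilon p)$. By Lemma 1, $t\ge\ln n/\alpha-C\epsilon t_0$.

**Lemma 2.** *If $x$ and $y$ are more than $kt$ apart on the ring, then $\mathbb P(d(x,y)\le t)\le C_\epsilon n^{-\epsilon}$.*

*Proof.* Let $\theta=\alpha+\epsilon p$. A shortest path of length at most $t$ uses $m\ge1$ distinct shortcuts $f_1,\dots,f_m$. They divide it into $m+1$ link-disjoint segments of kept links. Segment $i$ runs from $x_i$ to $y_i$, with $x_0=x$ and $y_m=y$.

Fix the links $f_i$, their targets, and the directions in which they are crossed. These targets occur with probability $(p/N)^m$, and the other links remain independent.

The probability of finding disjoint segments of total length at most $t-m$ does not decrease if each segment is sought in its own independent copy of the diluted ring. This is the van den Berg–Kesten inequality [13], whose proof we recall. Replace the links one at a time by $m+1$ independent copies, requiring disjointness only for links not yet replaced. Fix all other variables. If the event needs the link being replaced, some realization uses it in just one segment. After the replacement, the event holds whenever that segment's copy is kept, which again has probability $q$.

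In the copy for segment $i$, delete only those of $f_i,f_{i+1}$ that are attached to the segment by their source. Let $d_i$ be the distance from $x_i$ to $y_i$ in that copy. By Markov's inequality, the probability of finding the segments is at most
$$e^{\theta(t-m)}\prod_{i=0}^m\mathbb E\big[e^{-\theta d_i};\,d_i\le t\big].$$
Since $kt=o(N)$, these expectations can be evaluated on the infinite chain.

Now sum over the choices, requiring only that consecutive shortcuts be distinct. Each shortcut contributes a factor $k$ from its index $j$. A segment with $\nu$ deleted links contributes at most $\chi_\nu$. Each of the $m-1$ inner segments also contributes a factor $N$ from its position. The sum over directions is a matrix product, so (3) and Lemma 1 give
$$
\mathbb P(d(x,y)\le t)\le\frac{e^{\theta t}}N\sum_{m\ge1}\frac{(M^{m+1})_{12}}{kp\,e^{-\theta}}
\le\frac{Ce^{\theta t}}{n}\sum_{m\ge1}(m+1)\rho(\theta)^m\le C_\epsilon n^{-\epsilon}.\qquad\square
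$$

This proves the lower bound on $d(u,v)$.

### D. Traps

We now prove the lower bounds on $D$ and $\mathrm{ecc}(u)$. If $\tau\le2\epsilon t_0$, Lemma 2 gives them up to $C\epsilon t_0$. We therefore assume $\tau>2\epsilon t_0$ and put $r=\tau-\epsilon t_0$.

An interval $I=(a,a+L]$ is an *open trap* if all links with source in $I$ are kept and no link is rewired into $I$. It is a *closed trap* if there is also a cut at $a$. For $L=O(t_0)$ we have $pL^2/N\to0$. The probability of an open trap is therefore
$$q^{kL}(1-pL/N)^{k(N-L)}=(1+o(1))\,e^{-\kappa L/k},$$
and that of a closed trap has an extra factor $(1+o(1))p^K$. We choose the kind of trap according to (4).

- If $\kappa\tau=\ln(Np^K)$, use closed traps with $L=\lfloor kr\rfloor$, at every position $a$. Each has probability at least $n^\epsilon/N$. Call $a+1$ the *bottom* of the trap.
- Otherwise use open traps with $L=\lfloor2kr\rfloor$, at multiples of $L$. Each has probability at least $n^{-1+\epsilon}$, and there are at least $cn/\ln n$ positions. Call the middle site the bottom.

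In either case, leaving the trap from its bottom takes at least $r-1$ steps.

Let $Z$ and $Z'$ count the traps in two opposite quarters of the ring. Their expectations diverge. Two different trap events are either incompatible or prescribe the links of disjoint sets of sources. In the latter case, the same calculation shows that their joint probability is $1+o(1)$ times the product. By Chebyshev's inequality, $Z/\mathbb EZ$ and $Z'/\mathbb EZ'$ tend to 1 in probability.

Condition on given traps $I$ and $I'$, one in each quarter. Call a link *special* if its source is in $I\cup I'$ or if it belongs to one of the prescribed cuts. Let $X$ consist of the $k$ sites on each side of $I$ and, for a closed trap, the targets of its cut links. Define $X'$ likewise. With probability $1-o(1)$, the sets $X$ and $X'$ are more than $kt$ apart on the ring and avoid the opposite trap.

A path between the two bottoms takes at least $r-1$ steps to leave $I$, and as many after it last enters $I'$. Between these two parts it contains a path from $X$ to $X'$ with no special link. Indeed, take its last visit to $X\cup I$ and its next visit to $X'\cup I'$.

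The nonspecial links are independent. Each is conditioned only on avoiding an event of probability $\eta=2pL/N$, namely being rewired into $I\cup I'$. Rewiring each of them into $I\cup I'$ independently with probability $\eta$ restores their unconditioned law. A given path of length at most $t$ survives this operation with probability at least $(1-\eta)^t\to1$. Since $X$ and $X'$ have bounded size, Lemma 2 shows that a nonspecial path of length at most $t$ joins them with conditional probability $o(1)$.

The expected number of pairs of traps with bottoms closer than $2(r-1)+t$ is thus $o(\mathbb EZ\,\mathbb EZ')$. Hence, whp,
$$D\ge 2(r-1)+t\ge\frac{\ln n}\alpha+2\tau-C\epsilon t_0.$$
For the eccentricity, use the same argument with $I'=\emptyset$, $X'=\{u\}$, and traps in the quarter opposite $u$. It gives $\mathrm{ecc}(u)\ge\ln n/\alpha+\tau-C\epsilon t_0$ whp.

## IV. Construction of short paths

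### A. General formalism

We reveal the network by asking questions about one link at a time, each chosen according to the earlier answers. Given the answers, which we call the *history*, the links remain independent. Each has its original law conditioned on the answers that concern it.

Divide the ring into *cells* of $b=\lfloor1/p\rfloor$ consecutive sites, with possibly one shorter cell. Let $U$ be a union of cells.

- A link is *untouched* if all we know is that it is not rewired into a certain subset of $U$.
- The history has *support* $U$ if every link with source outside $U$ is untouched. Its *size* is the number of cells in $U$.
- A link is *free* if all we know is that it is rewired and that its target avoids a certain subset of $U$. Its target is then uniform on the remaining sites.

Suppose that at most a fraction $\delta$ of the sites is excluded for an untouched link. Then, for each nonexcluded site $y$,
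$$
q\le\mathbb P(\text{kept})\le\frac q{1-p\delta},\qquad
\frac pN\le\mathbb P(\text{rewired to }y)\le\frac{p}{N(1-p\delta)}.\tag{6}
$$

### B. Exponential growth

**Lemma 3.** *Let $\theta=\alpha-\epsilon p$. There are $R=R(k,\epsilon)$ and $T\in[1/p,R/p]$ such that the following holds for large $N$. Take a history of size at most $n^{3/4}$ and a free link $f$. One can ask further questions that add at most $R$ cells to the support, leave all other free links free, and produce $\xi\le R$ new free links. Their sources are within distance $T$ of $s(f)$, and*
$$\mathbb E[\xi\mid\text{history}]\ge2e^{\theta T}.$$

This is proved in Appendix B by comparison with the branching process.

**Lemma 4.** *Take a history of size at most $n^{1/2}$ and two sets of at least $\ln^2n$ free links each. With conditional probability at least $1-e^{-c_\epsilon\ln^2n}$, some source in the first set is within distance $\ln n/\alpha+C\epsilon t_0$ of some source in the second.*

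*Proof.* We may assume that the sets are disjoint and have $\lceil\ln^2n\rceil$ elements each. Apply Lemma 3 successively to the $m$ links of one set. By the Azuma–Hoeffding inequality, this produces at least $me^{\theta T}$ new free links, except with probability $e^{-c_\epsilon m}$. Retain $\lceil me^{\theta T}\rceil$ of them, and repeat until there are at least $m_*=\lceil n^{1/2+\epsilon}\rceil$. Then do the same for the other set.

Each side needs at most $(\frac12+\epsilon)\ln n/(\theta T)+1$ rounds, and each round adds at most $T$ to the distance. Since $\theta T\ge1/6$, the sets grow geometrically. The size of the history therefore stays below $C_\epsilon n^{2/3}$, and Lemma 3 remains applicable.

Now reveal, one by one, the targets of $m_*$ links on the first side. When a target lies in a full cell outside the current support, add that cell to the support. Ask whether its $b-1$ internal nearest-neighbour links are all kept, and call the cell *intact* if they are.

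Since $q^{b-1}\ge1/e$, each trial gives a new intact cell with conditional probability at least $1/4$. We obtain at least $m_*/8$ intact cells, except with probability $e^{-cm_*}$.

These cells contain no site excluded for the free links on the second side. Each such link lands in one of them with probability at least $m_*b/(8N)\ge m_*/(16n)$, independently. All of them miss with probability at most $e^{-n^{2\epsilon}/16}$. A hit gives a path of length at most
$$\frac{(1+2\epsilon)\ln n}{\theta}+2T+b+2\le\frac{\ln n}\alpha+C\epsilon t_0.\qquad\square$$

### C. Escape from the neighbourhood of a vertex

It remains to find $\ln^2n$ free links near every vertex. Put
$$h=\lceil3\log_2\ln n\rceil,\qquad \Lambda=\lceil\ln^2n/p\rceil,\qquad \Delta=\ln^3n/p.$$
A shortcut is *long* if its ends are more than $\Delta$ apart on the ring. A *junction* is a site that is the source of a shortcut or the target of a long shortcut.

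Our exploration keeps a list of sites called *origins* and moves clockwise from them. A site is *remote* if it is more than $2\Delta$ from all current origins. The exploration builds binary trees of sites, called *tips*, by two operations.

**Following a link.** Reveal where the link ends. If it is kept, its lattice endpoint becomes a tip. If it is rewired to a remote site, that site becomes an origin and a tip. Otherwise there is a *collision*, and no tip is created.

**Scanning a tip $x$.** For $y=x,x+1,\dots$, ask whether the $k$ links of $y$ are kept. If they all are, ask the links with remote source, one at a time, whether they are rewired to $y$. Stop as soon as a shortcut is found. The *length* of the scan is $y-x$. If $\Lambda$ sites pass without a stop, set the length to $\Lambda$ and abandon the exploration. At a stop, follow two links:

- If $y$ has a rewired link, follow it and one other link of $y$.
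- Otherwise a shortcut arrives from a remote site $w$. Make $w$ an origin, and follow $(y,1)$ and a link of $w$ other than that shortcut.

This is possible because $k\ge2$. The resulting tips are the children of $x$. They are within distance $(y-x)/k+3$ of $x$, since all links with source in $[x,y)$ are kept.

There are two ways to start.

**Simple start at $x$.** The site $x$ is an origin and the root of one tree. We use this for prescribed vertices. We also use it at $x=a+1$ whenever there is a cut at $a$, without revealing the targets of the cut links.

**Double start.** This is specified by a shortcut $f$, an end $y$ of $f$, and a link $f'\ne f$ with source in $[y,y+k]$. The end $y$ may be the target only if $f$ is long. If $y=s(f)$, make $y$ an origin and follow $f$. If $y=t(f)$, make both ends origins and follow another link of $s(f)$. This gives the root of the first tree. Then follow $f'$ to obtain the root of the second. A tree is *absent* if a collision prevents its root from being created.

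The number of double starts and cuts is at most $C$ times the number of shortcuts. Its mean is therefore $O(n)$ and its second moment is $O(n^2)$.

Grow each tree for $h$ generations. From each tip $x$ of generation $h$, ask in turn whether $(x,1),\dots,(x+b-1,1)$ are kept. The first rewired one, if any, is an *output* of the tree. Its target is not revealed.

For large $n$, the exploration moves less than $\Delta/3$ from each origin, so the stretches explored from different origins are disjoint. Each stretch holds at most one unscanned tip. Links in that stretch already known to be kept or rewired have their sources behind this tip. Thus a scan meets only new sites and untouched links, and it can stop only at a junction.

There are $O(2^h)$ origins. The history has size $n^{o(1)}$, the outputs are free, and the fraction of nonremote sites is at most $\delta=n^{-1+o(1)}$.

Give each scan the weight (length)$/k$. Let $S_i$ be the largest total weight along a branch of tree $i$, with $S_i=0$ if there is no such tree. The tips, stopping sites and output sources of tree $i$ lie within distance $S_i+O(h+b)=S_i+o(t_0)$ of its root.

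**Lemma 5.** *Whp the following hold simultaneously for all double starts and all starts at cuts.*

*(a) The exploration is not abandoned and has at most one collision. Every tree present has at least $\ln^2n$ outputs.*

*(b) For a double start, $S_1+S_2\le(1+3\epsilon)\ln n/\kappa$. If one tree is absent, $S_1+S_2\le\epsilon t_0$.*

*(c) For a start at a cut, $S_1\le(1+3\epsilon)\tau$.*

*For a simple start at a prescribed vertex, whp (a) holds and $S_1\le\epsilon t_0$.*

*Proof.* All probabilities are conditional on the start being present. By (6), given the past, a scan has length at least $l\le\Lambda$ with probability at most
$$
\Big(\frac q{1-p\delta}\Big)^{kl}\Big(1-\frac{pl}N\Big)^{kN(1-\delta)}\le2e^{-\kappa l/k},\tag{7}
$$
because $p\delta\Lambda\to0$. Abandonment therefore has probability at most $e^{-c\ln^2n}$.

We follow $O(2^h)$ links, and each causes a collision with conditional probability at most $2\delta$. Two collisions thus have probability at most $n^{-2+o(1)}$. With at most one collision, a tree that is present has at least $2^{h-1}\ge\frac12\ln^3n$ tips in generation $h$. Each gives an output with conditional probability at least $1-(1-p/2)^b\ge1/5$. By a Chernoff bound, (a) fails with probability at most $n^{-2+o(1)}$ per start.

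If $p=1$, all scans have length zero and the remaining claims are immediate. Otherwise let $\sigma=(1-\epsilon)\kappa$. By (7), the weight $W$ of a scan satisfies $\mathbb E[e^{\sigma W}\mid\text{past}]\le2/\epsilon$. Give weight zero to scans that do not take place. A union bound over pairs of branches gives
$$
\mathbb P(S_1+S_2\ge s)\le4^h(2/\epsilon)^{2h}e^{-\sigma s}=n^{o(1)}e^{-(1-\epsilon)\kappa s}.\tag{8}
$$
This also holds conditionally on the results of following the two initial links.

Since $(1-\epsilon)(1+3\epsilon)\ge1+\epsilon$, the first part of (b) fails with probability at most $n^{-1-\epsilon+o(1)}$. A tree is absent with probability at most $4\delta$. Using (8) and $\kappa\ge8p$, the second part fails with probability at most $n^{-1-\epsilon}$. These bounds, and that for (a), can be summed over the $O(n)$ starts expected.

For (c), the failure probability is at most
$$n^{o(1)}e^{-(1+\epsilon)\kappa\tau}\le (Np^K)^{-1}n^{-\epsilon/2+o(1)},$$
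and the expected number of cuts is $Np^K$. The claim for a prescribed vertex follows from (8) with $s=\epsilon t_0$. $\square$

**Lemma 6.** *Whp every vertex $v$ can be assigned a start and one of its trees such that:*

*(i) the tree has at least $\ln^2n$ outputs, all with sources within distance $\tau+C\epsilon t_0$ of $v$;*

*(ii) every link whose target is revealed by the exploration has its source within distance $\tau+\ln n/\alpha+C\epsilon t_0$ of $v$.*

*For a prescribed vertex, the same holds whp with $\tau$ replaced by $0$.*

*Proof.* The last sentence follows from Lemma 5 with the simple start at $v$. For the rest, assume the conclusions of Lemma 5 and that a junction exists, which holds whp. We will use
$$\frac{\ln n}{2\kappa}\le\tau\qquad\text{and}\qquad\frac{\ln n}{\kappa}\le\tau+\frac{\ln n}{\alpha}.\tag{9}$$
If $v$ is not a junction, let $a<v<a'$ be the consecutive junctions around it. All links with source in $(a,a')$ are kept.

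*Case 1: $v$ is a junction, or $a'-a\le k$.* Then $v$ is equal or adjacent to a junction $y$. Take a double start at $y$ with $s(f')=y$. Its roots are within distance 3 of $v$. If both trees are present, choose the one with the smaller $S_i$. Otherwise choose the one that is present. Lemma 5(b) and (9) give (i) and (ii).

*Case 2: $a'-a>k$ and there is a cut at $a$.* Use the simple start at $a+1$. Its first scan passes through $v$. Everything found from the end of that scan onwards is within $S_1+o(t_0)$ of $v$, and Lemma 5(c) applies.

*Case 3: $a'-a>k$ and there is no cut at $a$.* Some kept link joins a site $w\in(a-k,a]$ to a site in $(a,a+k]$. If $w$ is not a junction, it is adjacent to $a$. Hence a junction $y\in(a-k,a]$ lies within distance 3 of $a+1$.

Take a double start at $y$ with $f'=(a+1,1)$. The second tree is present, and its first scan runs from $a+2$ at least as far as $a'$. Put $l=(v-a)/k$, so that $l\le S_2+1$. The outputs of the first tree are within $S_1+l+o(t_0)$ of $v$. Those of the second are within $S_2-l+o(t_0)$.

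If both trees are present, the smaller of these bounds is at most $(S_1+S_2)/2+o(t_0)$. If the first is absent, $S_2\le\epsilon t_0$. This proves (i). Finally, the source of every link with revealed target is within $S_1+S_2+o(t_0)$ of $v$, which proves (ii) by (9). $\square$

### D. The upper bounds

Consider two starts, and run each exploration by its own rules, ignoring the answers obtained by the other. Together they form a history of size $n^{o(1)}$. An output of one remains free in this history unless the other reveals its target.

Apply Lemma 4 to each pair of trees that have at least $\ln^2n$ outputs, all still free. The expected number of pairs of starts is $O(n^2)$, including those at two prescribed vertices. So whp the conclusion of Lemma 4 holds for all such pairs.

Now take vertices $v$ and $v'$, with the starts and trees assigned by Lemma 6. Put $r(v)=0$ for a prescribed vertex and $r(v)=\tau$ otherwise. If the outputs of both trees remain free, Lemma 4 and property (i) give
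$$d(v,v')\le r(v)+r(v')+\frac{\ln n}\alpha+C\epsilon t_0.\tag{10}$$
Otherwise one exploration, say that of $v'$, reveals the target of an output assigned to $v$. Apply (i) for $v$ and (ii) for $v'$ to the source of that link. This gives (10) again.

Taking two, one or no prescribed vertices gives the upper bounds on $d(u,v)$, $\mathrm{ecc}(u)$ and $D$, and proves connectivity. Since $\epsilon$ is arbitrary, these bounds match those of Section III.

Finally, for every $\epsilon$, the expected fraction of pairs with $|d-\ln n/\alpha|>\epsilon t_0$ tends to zero, and $D\le Ct_0$ whp. Hence $\ell=\ln n/\alpha+o(t_0)$. This completes the proof of the theorem. $\square$

## V. Summary and conclusion

We have determined the leading behaviour of distances in the rewired network for every fixed $k\ge2$ and every disorder with $Np\to\infty$.

- The mean distance is $\ln(Np)/\alpha$. The rate $\alpha$ solves $kp\,e^{-\alpha}(\chi_1+\sqrt{\chi_0\chi_2})=1$, and runs from $4k^2p$ at weak disorder to $\ln\big(k+\sqrt{k(k-1)}\big)$ at $p=1$.
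- The eccentricity and the diameter exceed the mean distance by $\tau$ and $2\tau$. The explicit depth $\tau$ comes from a competition between traps with two exits and traps closed by a cut. The cuts take over at $p=N^{-1/(k^2+k-1)}$.

We have not obtained the fluctuations around these values, which are known for typical distances when shortcuts are added [6,7]. The case of $k$ growing with $N$ and the Ising model of [2] are also outside the scope of this work.

## Appendix A: Properties of the growth rate

We prove Lemma 1. Distances in $H$ are at least those in the intact chain, so $\chi_\nu\le1+2k/(e^\theta-1)$. It follows that $e^{-\theta}\chi_\nu\le2k/\theta$. The entries of $M$ are therefore at most $2k^2p/\theta$, and $\rho\le4k^2p/\theta$.

For a lower bound, walk to the right from $0$ in a line of type 1 until the first site with a missing link. The mean number of steps is at most $q/p$. If this site has two missing links, it gives two children of type 1. Otherwise it has a kept link, since $k\ge2$. Cross that link and walk on to the next site with a missing link. In either case we find two children of type 1, each with mean time at most $2q/p+2=2/p$. Jensen's inequality gives
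$$\rho(\theta)\ge M_{11}(\theta)\ge2e^{-2\theta/p}.$$
The function $\rho$ is continuous and strictly decreasing. Hence $\alpha$ exists, is unique, and lies in $[p/3,4k^2p]$.

Each $\chi_\nu$ is a positive combination of exponentials in $\theta$, and so is log-convex. Sums and geometric means preserve this property. Thus $\ln\rho$ is convex, vanishes at $\alpha$, and is at most $-\ln2$ at $8k^2p$. It follows that
$$\ln\rho(\alpha+\epsilon p)\le-\frac{\epsilon\ln2}{8k^2},\qquad \ln\rho(\alpha-\epsilon p)\ge-\ln\rho(\alpha+\epsilon p).$$

At $p=1$ we have $\chi_0=\chi_1=1$ and $\chi_2=(k-1)/k$, which gives the stated value of $\alpha$.

Now let $p\to0$, with $\theta=sp$ and $y=\lfloor x/p\rfloor$ for fixed $s>0$ and $x\ne0$. Consider the missing links with source between $0$ and $y$ or next to this interval, including those deleted in (1). Their number is bounded in probability, and whp no two have equal or neighbouring sources. A missing link $(i,j)$ can then be bypassed in two steps, through $i+1$ if $j\ge2$ and through $i+2$ if $j=1$.

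Hence $p\,d(0,y)\to|x|/k$ in probability in all three graphs of (1). Fatou's lemma gives $\liminf p\chi_\nu\ge2k/s$. Together with the upper bound, this yields $\rho(sp)\to4k^2/s$, and so $\alpha/p\to4k^2$.

## Appendix B: One step of the growth

We prove Lemma 3. Here $p/6\le\theta\le4k^2p$.

Start the branching process from a line of type 1, and write $S$ for the time of a line. For even $g$, (3) and Lemma 1 show that the sum of $e^{-\theta S}$ over the type 1 lines of generation $g$ has mean at least $\frac12e^{c\epsilon g}$. For a large integer $R_1=R_1(k)$, the lines with $S>R_1g/p$ contribute at most
$$e^{-\theta R_1g/(2p)}\rho(\theta/2)^g\le\big(48k^2e^{-R_1/12}\big)^g\le1.$$
Divide $(0,R_1g/p]$ into $R_1g$ intervals of length $1/p$. Let $T$ be the right end of the interval that contributes most. The number $\zeta$ of type 1 lines of generation $g$ with $S\le T$ then satisfies
$$\mathbb E\zeta\ge e^{\theta T}\,e^{-4k^2}\,\frac{\frac12e^{c\epsilon g}-1}{R_1g}\ge4e^{\theta T},$$
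once $g=g(k,\epsilon)$ is fixed large enough.

Let $Y$ be $\zeta$ plus the number of lines of earlier generations with $S\le T$. The number of children born within time $T$ of their parent is dominated by a binomial plus a Poisson variable, with means at most $C_\epsilon$. Hence $\mathbb EY^2\le C_\epsilon$. For a large constant $Q=Q(k,\epsilon)$,
$$\mathbb E[\zeta;\,Y\le Q]\ge\mathbb E\zeta-\mathbb EY^2/Q\ge3e^{\theta T}.\tag{11}$$

We now imitate these lines in the network. To *open* a line at $x$, add to the support the cells meeting the window of radius $k\lceil T\rceil$ around $x$. Ask which links with source in the window are kept. This determines the *active* sites of the line, those at which a child would have time at most $T$.

Open the root line at the target of $f$, and proceed generation by generation.

- For a line of generation less than $g-1$, reveal the targets of the rewired links at its active sites, and open lines of type 1 there. Then ask each link with source outside the current support whether it is rewired to an active site. If so, reveal its target and open a line of type 2 at its source. That link is not used again.
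- For a line of generation $g-1$, ask nothing further. The unused rewired links at its active sites are the $\xi$ new links.

Stop with $\xi=0$ if a new window meets the previous support, or if the lines and new links together number more than $Q$.

The new links are free, and their sources are within distance $T$ of $s(f)$. No question is put to any other free link. The support grows by at most $C_\epsilon$ cells, so (6) applies with $\delta=O(n^{-1/4})$.

There are at most $Q+1$ lines. Each differs from its counterpart in the branching process in three ways.

1. Its window has at most $C_\epsilon/p$ links, each kept with probability $q+O(p\delta)$. The error in total variation is at most $C_\epsilon\delta$.
2. The $(1-O(\delta))kN$ links outside the support act independently. Each is rewired to a given active site with probability $(1+O(\delta))p/N$, and there are at most $C_\epsilon/p$ active sites. By Poisson approximation, up to an error $o(1)$ in total variation, these sites receive independent Poisson($kp$) numbers of shortcuts, with independent uniform sources and indices $j$.
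3. The target of a rewired link is uniform up to an error $O(\delta)$. The window around a uniform site meets the support with probability at most $C_\epsilon n^{-1/4}$.

The two processes can therefore be coupled so that $\xi=\zeta\mathbf 1_{\{Y\le Q\}}$ with probability $1-o(1)$, uniformly in the history. Both variables are at most $Q$. By (11), $\mathbb E[\xi\mid\text{history}]\ge2e^{\theta T}$ for large $N$. Taking $R$ large enough completes the proof.

## Appendix C: Networks without loops or double links

In the algorithm of [1], the links are treated in order, and a new target is uniform among the sites that create no loop or double link. Let $I_i$ be the final number of shortcuts with target $i$. When a link with source $i$ is rewired, at most $1+2k+I_i$ sites are forbidden.

Consider an outcome with $\max_i I_i\le N/4$. Since $\sum_iI_i\le kN$, its probability under this algorithm, divided by its probability in the model of Section II, is for large $N$ at most
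$$\prod_f\Big(1-\frac{1+2k+I_{s(f)}}N\Big)^{-1}\le e^{2k(1+3k)}.$$
As long as no site has received more than $N/4$ shortcuts, each step hits a given site with probability at most $2/N$. A binomial tail bound then gives $\max_iI_i\le N/4$ whp. Every event that holds whp in our model therefore also holds whp for the algorithm of [1].
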